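\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\Pw}{\mathcal P(\omega)}
\newcommand{\UF}{\mathbf{U}}
\newcommand{\SPA}{\mathbf{SPA}}
\newcommand{\IPA}{\mathbf{IPA}}
\newcommand{\WPA}{\mathbf{WPA}}
\newcommand{\RK}{\mathbf{RK}}
\newcommand{\NL}{\mathbf{NL}}
\newcommand{\NB}{\mathbf{NB}}
\newcommand{\NR}{\mathbf{NR}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\yes}{\square}
\newcommand{\no}{\blacksquare}

\begin{document}
\title{Social welfare relations, almost inclusion and irregular sets}
\author{Claude}
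\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZF that, for total anonymous social welfare relations, the strong, infinite and (when non-trivial) weak Pareto principles all require the same fragment of AC. This answers a question of Dubey and Laguzzi. The fragment is incomparable with the linear orderability of $2^\w/E_0$. We determine all implications between the statements of the welfare-regularity diagram, and we build a ZF-model with a non-Ramsey set in which every set of reals is Lebesgue measurable and has the Baire property.
\end{abstract}

\maketitle

\section{Introduction and basic definitions}

Ranking all infinite utility streams impartially and efficiently requires some choice. Svensson \cite{Sv} obtained such a ranking from Szpilrajn's theorem, and a free ultrafilter on $\w$ also suffices. In the other direction, the following is known about total anonymous relations:
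\begin{itemize}
\item strong Pareto yields a non-measurable set (Zame \cite{Z});
\item infinite Pareto yields a non-Ramsey set (Lauwers \cite{La}) and a set without the Baire property (Dubey and Laguzzi \cite{DL}).
\end{itemize}
Dubey and Laguzzi arrange these facts in a \emph{welfare-regularity diagram} and ask which truth assignments to it have models. Their main construction aims at a ZF-model with a non-Ramsey set in which all sets are measurable. They leave open how the Baire and Ramsey properties are related. Their principal question is whether infinite Pareto can be satisfiable in a model where strong Pareto is not.

We prove the following.
\begin{itemize}
\item The answer to that question is no. All non-trivial cases of the three Pareto principles, on all real utility domains, are equivalent to one statement about almost inclusion (Theorem \ref{equiv}).
\item A non-Ramsey set can coexist in ZF with measurability \emph{and} the Baire property of all sets. Over ZF+DC, none of the three kinds of irregular set yields another (Theorem \ref{main}).
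\item The common strength of the Pareto principles is strictly below that of Szpilrajn's theorem for $\Pw/\mathrm{fin}$. It does not give a linear order of $2^\w/E_0$, and it does not follow from an $E_0$-transversal (Theorem \ref{ties}).
\end{itemize}

The closest work on the last point uses the geometric set theory of Larson and Zapletal \cite{LZ}, as we do. Serafin \cite{Se} showed that anonymous orders satisfying strong equity, in place of Pareto, do not yield a free ultrafilter. On countable domains he derives such orders from a linear order of $2^\w/E_0$. Fatalini and Serafin \cite{FS} continue the separation from ultrafilters and treat Paretian orders. We claim no priority for that separation, which also follows from Theorem \ref{ties}.

\medskip

Let $Y\subseteq\mathbb R$. A \emph{social welfare relation} (SWR) is a reflexive and transitive relation $\precsim$ on $Y^\w$. Its symmetric and strict parts are written $\sim$ and $\prec$.

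\begin{definition}
A SWR satisfies
\begin{itemize}
\item \emph{anonymity} (A) if $x\sim y$ whenever $y$ is a finite permutation of $x$;
\item \emph{strong Pareto} (SP) if $x\prec y$ whenever $x\le y$ coordinatewise and $x\neq y$;
\item \emph{infinite Pareto} (IP) if $x\prec y$ whenever $x\le y$ and $x(n)<y(n)$ infinitely often;
\item \emph{weak Pareto} (WP) if $x\prec y$ whenever $x(n)<y(n)$ for all $n$.
\end{itemize}
\end{definition}

We identify $\Pw$ with $2^\w$. We write $a\subseteq^*b$ if $a\setminus b$ is finite, and $a\subsetneq^*b$ if moreover $b\setminus a$ is infinite. The relation $E_0$ is equality modulo finite sets, and $[a]$ is the class of $a$. A set $b$ \emph{splits} $x$ if $x\cap b$ and $x\setminus b$ are both infinite. A set $A\subseteq[\w]^\w$ is \emph{non-Ramsey} if every $[F]^\w$, for $F$ infinite, meets both $A$ and its complement. When countable choice is not available, Borel, null and meager sets are understood to have codes.

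\begin{definition}
Let $D\subseteq\Pw$ be closed under finite changes. A \emph{ranking} of $D$ is a total preorder on $D$ such that $a\mathrel{E_0}b$ implies $a\sim b$, and $a\subsetneq^*b$ implies $a\prec b$.
\end{definition}

In the terminology of \cite{Se}, this is a weak prelinearization of $\subseteq^*$. We use the following notation:
\begin{align*}
\SPA_Y,\ \IPA_Y,\ \WPA_Y&:\ \text{some total SWR on $Y^\w$ satisfies A and SP, IP, WP, resp.;}\\
\NL,\ \NB,\ \NR&:\ \text{there is a non-measurable, non-Baire, non-Ramsey set, resp.;}\\
\RK&:\ \text{there is a ranking of $\Pw$;}\\
\UF&:\ \text{there is a free ultrafilter on $\w$.}
\end{align*}

\section{Order-theoretic side of SWRs}

This section is carried out in ZF.

\begin{theorem}\label{equiv}
Let $Y\subseteq\mathbb R$ have at least two elements. Then
\[
\SPA_Y\iff\IPA_Y\iff\RK .
\]
If $Y$ has a subset of order type $\mathbb Z$, then $\WPA_Y\iff\RK$. Otherwise $\WPA_Y$ is true.
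\end{theorem}

We first observe that invariance under finite changes comes for free.

\begin{lemma}\label{cuts}
Let $\precsim$ be a total preorder on a set $S$. If $g:\Pw\to S$ satisfies $g(a)\prec g(b)$ whenever $a\subsetneq^*b$, then $\RK$ holds.
\end{lemma}

\begin{proof}
Put $C(a)=\{s\in S:\exists a'\in[a]\ (s\precsim g(a'))\}$. These sets are initial segments of $S$, so inclusion orders them linearly, and $C(a)$ depends only on $[a]$. If $a\subsetneq^*b$, then $g(b)\in C(b)\setminus C(a)$. So comparing the sets $C(a)$ gives a ranking.
\end{proof}

\subsection{Infinite Pareto and anonymity}

\begin{proposition}\label{ip}
$\IPA_{\{0,1\}}\Rightarrow\RK\Rightarrow\SPA_{\mathbb R}$.
\end{proposition}

\begin{proof}
Let $\precsim$ witness $\IPA_{\{0,1\}}$ and let $a\subsetneq^*b$. Exchange the finitely many points of $a\setminus b$ with points of $b\setminus a$. This gives $a'\sim a$ with $a'\subseteq b$ and $b\setminus a'$ infinite. Thus $a\prec b$, and Lemma \ref{cuts} applies.

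Now let $\sqsubseteq$ be a ranking of $\mathcal P(\w\times\w)$, and fix a strictly increasing $u:\mathbb R\to(0,1)$. As in the overtaking criterion, we look at partial sums. Put
\[
F(x)=\Big\{(n,k)\in\w\times\w: k<n\sum_{i<n}u(x(i))\Big\},
\]
and let $x\precsim y$ iff $F(x)\sqsubseteq F(y)$. Every column of $F(x)$ is finite. A finite permutation of $x$ changes only finitely many columns, so A holds. Suppose $x\le y$ and $\delta=u(y(i))-u(x(i))>0$. Then $F(x)\subseteq F(y)$, and the inclusion is strict in each column $n>\max(i,1/\delta)$. So SP holds.
\end{proof}

\subsection{Weak Pareto for larger utility domains}

\begin{proposition}\label{wp}
$\WPA_{\mathbb Z}\Rightarrow\RK$.
\end{proposition}

\begin{proof}
We use a coding from \cite{DL}. Let $g(a)(n)=|a\cap[0,n]|$ if $n\in a$, and $g(a)(n)=-|[0,n]\setminus a|$ otherwise. Suppose $a\subsetneq^*b$. For $n\notin a\triangle b$ we have
\[
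g(b)(n)-g(a)(n)=|b\cap[0,n]|-|a\cap[0,n]|,
\]
which tends to infinity. Along $b\setminus a$, the stream $g(a)$ tends to $-\infty$ and $g(b)$ tends to $+\infty$. So there is $k$ with $g(a)(n)<g(b)(n)$ for all $n\ge k$.

For $n<k$ choose distinct $m_n\ge k$ in $b\setminus a$ with $g(a)(m_n)<g(b)(n)$ and $g(a)(n)<g(b)(m_n)$. Exchanging each such $n$ with $m_n$ puts $g(a)$ strictly below $g(b)$ everywhere. Hence $g(a)\prec g(b)$, and Lemma \ref{cuts} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
The axioms pass to subdomains and are invariant under order isomorphism, and SP $\Rightarrow$ IP $\Rightarrow$ WP. So the equivalences follow from Propositions \ref{ip} and \ref{wp}.

The last assertion is due to Dubey and Mitra \cite{DM}; here is a proof without choice. Compare streams by the pairs $(\inf x,\sup x)$ of extended reals, lexicographically. If WP fails, there are $x,y$ with the same infimum and supremum and with $x(n)<y(n)$ for all $n$. Then $y$ does not attain the infimum and $x$ does not attain the supremum. So the values of $x$ and $y$ contain a copy of $\mathbb Z$.
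\end{proof}

\section{Welfare-regularity diagram}

From now on we omit the utility domain. A free ultrafilter $U$ gives a ranking:
\begin{equation}\label{ultra}
a\sqsubseteq b\iff\exists k\ \{n:|a\cap n|\le|b\cap n|+k\}\in U .
\end{equation}
With Theorem \ref{equiv} and the results quoted in the introduction, the diagram becomes
\begin{equation}\label{diagram}
\UF\ \Longrightarrow\ \SPA\iff\IPA\ \Longrightarrow\ \NL\wedge\NB\wedge\NR .
\end{equation}
In particular $\IPA$ fails whenever all sets are measurable, which decides the entry left undetermined in \cite{DL}.

\begin{theorem}\label{main}
If ZF is consistent, then so are
\begin{enumerate}
\item $\mathrm{ZF}+\NR+\neg\NL+\neg\NB$;
\item $\mathrm{ZF}+\mathrm{DC}+\NR+\NL+\neg\NB$.
\end{enumerate}
If ZFC with an inaccessible cardinal is consistent, then so are
\begin{enumerate}
\item[(3)] $\mathrm{ZF}+\mathrm{DC}+\NR+\NB+\neg\NL$;
\item[(4)] $\mathrm{ZF}+\mathrm{DC}+\NL+\NB+\neg\NR$.
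\end{enumerate}
\end{theorem}

\begin{theorem}\label{ties}
If ZFC with an inaccessible cardinal is consistent, then ZF+DC is consistent with each of the following:
\begin{enumerate}
\item $\SPA$ holds and $2^\w/E_0$ has no linear order;
\item $\SPA$ fails and $E_0$ has a transversal.
\end{enumerate}
\end{theorem}

A free ultrafilter $U$ linearly orders $2^\w/E_0$: compare $x$ and $y$ at their last difference below $n$, for $U$-most $n$. So $\UF$ fails in Theorem \ref{ties}(1), and we obtain the following.

\begin{corollary}
Relative to an inaccessible cardinal, the only implications between two of $\UF$, $\SPA$, $\IPA$, $\NL$, $\NB$, $\NR$ that are provable in ZF+DC are those given by \eqref{diagram}.
\end{corollary}

Ten assignments respect \eqref{diagram}. Writing $\yes$ for true and $\no$ for false, their status is as follows.
\[
\begin{array}{ccccc|l}
\UF&\SPA&\NL&\NB&\NR&\\ \hline
\yes&\yes&\yes&\yes&\yes&\text{ZFC}\\
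\no&\yes&\yes&\yes&\yes&\text{Theorem \ref{ties}(1)}\\
\no&\no&\yes&\yes&\yes&\text{\cite{DL}}\\
\no&\no&\no&\no&\yes&\text{Theorem \ref{main}(1), without DC}\\
\no&\no&\yes&\no&\yes&\text{Theorem \ref{main}(2)}\\
\no&\no&\no&\yes&\yes&\text{Theorem \ref{main}(3)}\\
\no&\no&\yes&\yes&\no&\text{Theorem \ref{main}(4)}\\
\no&\no&\no&\no&\no&\text{\cite{So}, \cite{Ma}}\\
\no&\no&\yes&\no&\no&\text{not settled here}\\
\no&\no&\no&\yes&\no&\text{not settled here}
\end{array}
\]

\begin{remark}
Theorem \ref{main}(3) is stated in \cite{DL}, and the consistency of $\NB\wedge\neg\NL$ is due to Shelah \cite{Sh85}. The argument in the arXiv version of \cite{DL} uses the claim (Sublemma 1) that a dominating real remains dominating over a mutually generic extension. This fails for two mutually generic Hechler reals, so we give an independent proof.
\end{remark}

\subsection{A model for $\NR=\yes$, $\NL=\no$, $\NB=\no$}

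We build a hierarchy of pairs in the spirit of Monro \cite{Mo}, and collapse over it in the manner of Truss \cite{Tr}. An infinite $x\subseteq\w$ will try to choose from the pairs level by level. It must fail somewhere, and the first failure provides a set that splits $x$.

A \emph{node} is a pair $v=(n,k)\in\w\times\w$, and $n$ is its \emph{level}. Fix a pairing bijection $\langle\cdot,\cdot\rangle$. The \emph{children} of $v=(n+1,k)$ are the nodes $v_j=(n,\langle k,j\rangle)$, so every node has exactly one parent. Let $g$ be Cohen generic over $L$, viewed as assigning $g(v,j)\in\mathbb Z/2$ to each node $v$ of positive level and each $j\in\w$.

We define pairs $P_v=\{v^0,v^1\}$ by recursion. At level $0$ let $v^i=i$. At positive levels put $t_v(j)=v_j^{g(v,j)}$. Let $v^0$ consist of the $t\in\prod_jP_{v_j}$ that agree with $t_v$ at all but finitely many $j$. Let $v^1$ consist of those that differ from $t_v$ at all but finitely many $j$. The members of $v^0\cup v^1$ are the \emph{sections at $v$}.

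Let $T=\langle P_v\rangle_v$. Let $M\models\mathrm{ZF}$ consist of the sets hereditarily definable in $L[g]$ from ordinals, $T$ and finitely many sections. Call a set \emph{$n$-low} if it is definable from ordinals, $T$ and sections at nodes of level at most $n$. Every section at $v$ is definable from $T$ and $t_v$, so the $t_v$ suffice as parameters.

Let $\varepsilon$ be a finite set of nodes of positive level and $f$ a finite set of pairs $(v,j)$, both viewed as characteristic functions. Then
\[
g'(v,j)=g(v,j)+\varepsilon(v)+\varepsilon(v_j)+f(v,j)
\]
is generic and $L[g']=L[g]$. By induction on the level, the recursion run with $g'$ gives $v^{i+\varepsilon(v)}$ in place of $v^i$, and hence the same $T$. In place of $t_v$ it gives the section that differs from $t_v$ exactly where $\varepsilon(v)+f(v,j)=1$.

\begin{lemma}\label{low}
If $X\in M$ and every element of $X$ is $n$-low, then $X$ is $(n+1)$-low. Hence every element of $V_{\w+n}^M$ is $n$-low.
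\end{lemma}

\begin{proof}
Let $X=\{y:\varphi(y,\langle t_u\rangle_{u\in E})\}$ with $E$ finite, suppressing ordinals and $T$. Suppose that $v\in E$ has maximal level and that this level exceeds $n+1$. We show that $v$ can be removed from $E$.

Call a section $t$ at $v$ \emph{suitable} if $t(j)=t_v(j)$ whenever $v_j\in E$. Suitability can be expressed using only the $t_u$ with $u\in E\setminus\{v\}$. So it is enough to show that, for $y\in X$, the formula $\varphi$ stays true when $t_v$ is replaced by a suitable $t$.

Define $y$ from sections at a finite set $E'$ of nodes of level at most $n$, and let $p\subseteq g$ force $\varphi$. Choose $\varepsilon(v)$ and $f(v,\cdot)$ so that $t_v$ is turned into $t$. Put $v_j$ into $\varepsilon$ whenever $(v,j)\in\dom p$ and $t(j)\ne t_v(j)$. Then $g'$ agrees with $p$ on the row of $v$.

The only other rows affected are those of these children and of the parent of $v$. None of these nodes is in $E\cup E'$. Use $f$ on their rows to arrange $p\subseteq g'$. Evaluating the forced statement with $g'$ gives $\varphi$ for $y$ and $t$.
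\end{proof}

\begin{lemma}\label{nochoice}
If all conditions of a forcing $Q\in M$ are $n$-low, then $Q$ adds no choice function for $T$ over $M$.
\end{lemma}

\begin{proof}
Suppose $q$ forces that $\dot s$ is one. Take $v$ of level above $n$ and above all nodes used to define $Q$ and $\dot s$. Some $q'\le q$ forces $\dot s(v)=v^i$, and this fact is forced by some $p\subseteq g$. Let $\varepsilon=\{v\}$, and use $f$ on the rows of $v$ and its parent to arrange $p\subseteq g'$. This leaves $M$, $Q$, $\dot s$ and $q'$ unchanged. So $q'$ also forces $\dot s(v)=v^{1-i}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $G$ be generic over $M$ for the finite support product of the posets $\mathrm{Col}(\w,V^M_{\w+k})$, $k\in\w$. Put
\[
M_n=M[G\restr n],\qquad R=\bigcup_n(\Pw\cap M_n),\qquad N=L(T,R).
\]
By Lemma \ref{collapse} in the Appendix, the reals of $N$ are those in $R$, and $N\models\neg\NL\wedge\neg\NB$.

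For infinite $x\in R$ define a partial choice function $c_x$ by recursion. At level $0$ let $c_x(v)=0$. If all $c_x(v_j)$ are defined, let $c_x(v)$ be the member of $P_v$ whose sections $t$ satisfy $t(j)=c_x(v_j)$ for all but finitely many $j\in x$, provided there is one.

If $x\in M_n$ then $c_x\in M_n$. So $c_x$ is not total, by Lemmas \ref{low} and \ref{nochoice}. Let $v=v(x)$ be the lexicographically least node at which it is undefined. For any section $t$ at $v$, the set
\[
b=\{j:t(j)=c_x(v_j)\}
\]
splits $x$. Up to finite changes and complementation, $b$ does not depend on $t$. Let $A\in N$ be the set of those $x$ whose elements, listed increasingly, eventually alternate between $b$ and its complement.

Let $F\in R$ be infinite, with associated set $b$. If $x\subseteq F$ is split by $b$, then $c_x$ and $c_F$ agree at all nodes preceding $v(F)$, by induction. Hence $v(x)=v(F)$, and $b$ is also associated with $x$. One such $x$ alternates, and another repeats the pattern in, in, out, out. So $A$ is non-Ramsey.
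\end{proof}

\subsection{A model for $\NB=\no$, $\NL=\yes$, $\NR=\yes$}

We show that Shelah's model for the Baire property has a non-Ramsey set. We need three facts from \cite[Sections 5 and 7]{Sh84}.
\begin{itemize}
\item A \emph{sweet} forcing has a dense subset $D$ carrying equivalence relations $\equiv_m$, $m\in\w$, each with countably many classes. Any two members of a class have a common extension in that class. If $p_m\equiv_mp$ for all $m$, then the $p_m$ have a common extension.
\item Over $L$ there is a ccc forcing, the union of an increasing $\w_1$-chain of sweet complete subforcings, such that $L(\mathbb R)$ of the extension satisfies $\mathrm{ZF}+\mathrm{DC}+\neg\NB$.
\item In ZF+DC, $\neg\NL$ implies that $\w_1$ is inaccessible in $L$.
\end{itemize}
For Hechler forcing, the conclusion of the next lemma goes back to \cite{BD}.

\begin{lemma}\label{sweet}
In a sweet extension, every infinite subset of $\w$ is split by a ground model set.
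\end{lemma}

\begin{proof}
Suppose that $p$ forces $\dot x$ to be a counterexample. For each $a\subseteq\w$ choose $p_a\le p$ in $D$ and $n_a$ such that $p_a$ forces $\dot x\cap a\subseteq n_a$ or forces $\dot x\setminus a\subseteq n_a$. On a non-meager set $S$, the alternative and the number $n=n_a$ are constant. Passing to complements if needed, assume that the first alternative holds.

The sets $\{a\in S:p_a\in C\}$, for $C$ a class of some $\equiv_m$, form a countable family. Choose $a^*\in S$ outside all its meager members. Then each $S_m=\{a\in S:p_a\equiv_mp_{a^*}\}$ is non-meager, so $\bigcup S_m$ is cofinite.

Choose $n\le k_0<k_1<\cdots$ with $[k_m,\infty)\subseteq\bigcup S_m$. Finitely many members of $S_m$ cover $[k_m,k_{m+1})$. So some $q_m\equiv_mp_{a^*}$ below $p$ forces that $\dot x$ misses this interval. A common extension of the $q_m$ forces $\dot x$ to be finite.
\end{proof}

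\begin{proof}[Proof of Theorem \ref{main}(2)]
Shelah's model satisfies $\NL$, since $\w_1=\w_1^L$. Each of its reals lies in a sweet extension of $L$. So for infinite $x$ there is a $<_L$-least constructible set $a(x)$ that splits $x$. If $x\subseteq F$ is split by $a(F)$, then $a(x)=a(F)$, since a set splitting $x$ also splits $F$. Such an $x$ can begin inside or outside $a(F)$. Hence $\{x:\min x\in a(x)\}$ is non-Ramsey.
\end{proof}

\subsection{Models for $\NB=\yes$ with one of $\NL$, $\NR$ false}

The remaining models are $\sigma$-closed extensions of the Solovay model $W$, obtained from $V\models\mathrm{ZFC}$ and an inaccessible $\kappa$. Such extensions have the same reals as $W$ and satisfy DC. In $W$ all sets of reals are measurable and Ramsey \cite{So,Ma}, and every set is definable from a real and parameters in $V$.

A \emph{small} model is an extension of $V$ by a forcing of size less than $\kappa$ whose generic lies in $W$. Every real lies in a small model. If $M$ is small, then $\Pw\cap M$ is countable in $W$, and $W$ is a Solovay model over $M$. Statements about $W$ with parameters in $M$ can therefore be expressed in $M$. When considering a condition and a name, we absorb into $V$ a real from which they are defined.

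The following is the basic property of balanced conditions \cite[Proposition 5.2.4]{LZ}.

\begin{lemma}\label{balance}
Let $M$ be small. Let $P\in W$ be a poset of hereditarily countable sets, definable from parameters in $M$, and let $p\in P\cap M$. Suppose that any two extensions of $p$ lying in mutually generic small extensions of $M$ are compatible. Then $p$ decides every statement whose parameters are definable from elements of $M$.
\end{lemma}

\begin{proof}
Otherwise $M$ has two small forcings, one adding an extension of $p$ that forces the statement and the other adding an extension that forces its negation. Take mutually generic filters for them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3) and (4)]
We add a Luzin-type set using side conditions. Posets of this kind appear in \cite{LZ}, and measurability is preserved by a related method in \cite{HS}. We specify a space $X$ and a family of \emph{slaloms}:
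\begin{itemize}
\item for (3), $X=\w^\w$, and a slalom is any sequence $S$ of finite subsets of $\w$;
\item for (4), $X=\prod_n2^n$, and a slalom is a sequence of sets $S(n)\subseteq2^n$ such that, for some $k$, $|S(n)|\le(n+2)^k$ for all $n$.
\end{itemize}
Write $[S]=\prod_nS(n)$. A condition is a pair $(a,\mathcal S)$, where $a\subseteq X$ is countable and $\mathcal S$ is a countable set of slaloms. An extension $(a',\mathcal S')$ enlarges both coordinates, and $a'\setminus a$ must miss $[S]$ for all $S\in\mathcal S$. This poset is $\sigma$-closed. Let $A$ be the union of the first coordinates of a generic filter.

By genericity, $A$ meets every set in $W$ that is not covered by countably many $[S]$, and each $A\cap[S]$ is countable. Every perfect set has a perfect subset contained in some $[S]$, so $A$ has no perfect subset. The sets $[S]$ are nowhere dense, so $A$ is non-meager and hence non-Baire.

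In case (4) the sets $[S]$ are null and $X$ is a copy of $2^\w$ with its measure. So $A$ is also non-measurable. In case (3), identify $\w^\w$ with $[\w]^\w$. No $[F]^\w$ is covered by countably many compact sets, so $A$ is non-Ramsey.

Now let $\tau$ name a set of reals and let $(a,\mathcal S)$ be a condition. Let $\bar p$ be its extension whose first coordinate is $a$ and whose second consists of all slaloms in $V$. Suppose that $M$ is small and that every slalom in $M$ is pointwise contained in one from $V$. We claim that Lemma \ref{balance} applies to $\bar p$ and $M$.

Let $(a_i,\mathcal S_i)\le\bar p$, for $i<2$, lie in mutually generic extensions $M[H_i]$. Suppose $b\in a_0\setminus a$ belongs to $[S]$ for some $S\in\mathcal S_1$. Let $(h_0,h_1)\in H_0\times H_1$ force $\dot b\in[\dot S]$. Let $S'(n)$ be the set of values that extensions of $h_0$ force for $\dot b(n)$. Then $S'(n)\subseteq S(n)$, so $S'$ is a slalom in $M$, and $b\in[S']$. Hence $b$ is captured by a slalom in $V$, which contradicts $(a_0,\mathcal S_0)\le\bar p$. By symmetry, the coordinatewise union of the two conditions extends both. This proves the claim.

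Put $D=\{x:\bar p\Vdash x\in\tau\}\in W$. In case (3) the claim applies to $V[x]$ for each random $x$, since random forcing is $\w^\w$-bounding. So $\bar p$ forces $\tau\triangle D$ to be null, and $D$ is measurable.

In case (4) the claim applies to $V[x]$ for each Mathias real $x$. Indeed, by the Laver property \cite{BJ}, a slalom in $V[x]$ of width $(n+2)^k$ is contained in a slalom in $V$ of width $(n+2)^{k+1}$. Take a Mathias real $F$ over $V$. All its infinite subsets are Mathias reals \cite{Ma}, so $\bar p$ forces that $\tau$ and $D$ agree on $[F]^\w$. In $W$ some infinite $F'\subseteq F$ is homogeneous for $D$, and hence for $\tau$.
\end{proof}

\subsection{A model for $\SPA=\yes$ with no linear order of $2^\w/E_0$}

Let $P\in W$ be the poset of rankings of countable sets, ordered by extension. It is $\sigma$-closed. Given a name for a linear order of $2^\w/E_0$, we shall find compatible conditions that force a cycle in it.

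\begin{lemma}\label{rank}
\begin{enumerate}
\item[(a)] Two total preorders (linear orders) that agree on the intersection of their domains extend to a total preorder (linear order) on the union.
\item[(b)] If $p$ ranks $D$ and $\sqsubseteq$ ranks $E\supseteq D$, then some ranking of $E$ that is definable from $p$ and $\sqsubseteq$ extends $p$.
\item[(c)] If $a\subseteq^*b$ lie in mutually generic extensions of $M$, then $a\subseteq^*c\subseteq^*b$ for some $c\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the amalgamation property of linear orders.

For (b), let $C(u)$ be the $p$-downward closure of $\{w\in D:w\subseteq^*u\}$. Compare the sets $C(u)$ by inclusion first. Among elements with the same $C(u)$, tie those of $D$, put them first, and order the others by $\sqsubseteq$. This extends $p$. If $u\subsetneq^*v$, then $C(u)\subseteq C(v)$, and the inclusion is strict when $v\in D$. So the result is a ranking.

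For (c), let a condition $(h_0,h_1)$ in the product generic force $\dot a\setminus n\subseteq\dot b$. Let $c$ be the set of $k\ge n$ that some extension of $h_0$ forces into $\dot a$.
\end{proof}

Countable sets have rankings, so by (b) the poset $P$ forces $\RK$. By (a) and (c), Lemma \ref{balance} applies to any ranking of $\Pw\cap M$ that belongs to a small model $M$.

Suppose, towards a contradiction, that $p$ forces $\tau$ to be a linear order of $2^\w/E_0$. In $V$, extend $p$ to a ranking $\bar p$ of $\Pw\cap V$.

\medskip\noindent\emph{An invariant ranking.}
Let $\Gamma$ be the group of finite subsets of $\w$ under symmetric difference. Lemma \ref{flow} in the Appendix gives a complete Boolean algebra $B$ of size less than $\kappa$, an action of $\Gamma$ on $B$, and names $\dot x,\dot U$. For every generic $H$ they satisfy:
\begin{enumerate}
\item[(i)] each $b>0$ belongs to some translate $\gamma H$;
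\item[(ii)] $\dot x^{\gamma H}=\dot x^H\triangle\gamma$, and $\dot x^H\notin V$;
\item[(iii)] $\dot U^H$ is a free ultrafilter in $V[H]$, and $\dot U^{\gamma H}=\dot U^H$.
\end{enumerate}
By \eqref{ultra} and Lemma \ref{rank}(b), the set $D_H=\Pw\cap V[H]$ has a ranking $q_H\in V[H]$ that extends $\bar p$ and satisfies $q_{\gamma H}=q_H$. From (i) we get a zero-one law: a statement in $V[H]$ that depends only on the orbit of $H$ has the same truth value for all generic $H$.

\medskip\noindent\emph{Types.}
For a name $f$ for a subset of $\w$ and for $b>0$, let
\[
S_H(f,b)=\{f^{\gamma H}:\gamma\in\Gamma,\ b\in\gamma H\}.
\]
This set is non-empty and determines two initial segments of $(D_H,q_H)$:
\begin{align*}
C_H(f,b,0)&=\{u:u\prec s\text{ for all }s\in S_H(f,b)\},\\
C_H(f,b,1)&=\{u:u\precsim s\text{ for some }s\in S_H(f,b)\}.
\end{align*}
We let $f$ range over a fixed set of names representing all subsets of $\w$. The \emph{type} $\tp_H(u)$ is the set of triples $c=(f,b,i)$ with $u\notin C_H(c)$. It increases with $u$ and depends on $H$ only through its orbit. By the zero-one law, the inclusions among the sets $C_H(c)$ do not depend on $H$. Hence any two types, even from different generics, are comparable under inclusion.

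\begin{lemma}\label{types}
Let $\theta\in V$ be a type, and let $D_H^\theta$ be the set of elements of $D_H$ of type $\theta$. If $b$ forces that $f$ has type $\theta$, then $S_H(f,b)$ is a cofinal and coinitial subset of $D_H^\theta$. Moreover, either $D_H^\theta$ is a single $\sim$-class for all $H$, or it has no endpoints for all $H$.
\end{lemma}

\begin{proof}
The members of $S_H(f,b)$ have type $\theta$ and lie in $C_H(f,b,1)\setminus C_H(f,b,0)$. So all elements of type $\theta$ lie in this difference, which is the first assertion. If $D_H^\theta$ has a maximum, apply this to a name that some $b$ forces to be a maximum. The maxima are then coinitial, so there is only one class. Minima are treated in the same way. The zero-one law gives independence of $H$.
\end{proof}

Call a type $\theta\in V$ \emph{wide} if $D_H^\theta$ has no endpoints. The type of a set $w\in V$ is independent of $H$ and lies in $V$. It is not wide, as $S_H(\check w,1)=\{w\}$.

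\medskip\noindent\emph{Merging.}
Let $H_i$, $i\in I$, be finitely many mutually generic filters, and write $D_i,q_i$ for $D_{H_i},q_{H_i}$. Let $X_i$ be the set of $q_i$-classes of wide type. For $J\subseteq I$, let $Q_J\in V[H_i:i\in J]$ be the poset of linear orders on finite subsets of $\bigcup_{i\in J}X_i$ that agree with each $q_i$ and put smaller types first. By Lemma \ref{rank}(a), any point can be added to a condition.

A generic for $Q_J$ defines a total preorder $m_J$ on $\bigcup_{i\in J}D_i$, the \emph{merge}, as follows. Compare types first. Within a wide type, use the generic order. Within any other type from $V$, tie all elements. A type outside $V$ occurs in only one $D_i$, by mutual genericity, and there we use $q_i$. The merge extends each $q_i$, and it is a ranking by Lemma \ref{rank}(c).

\begin{lemma}\label{indep}
Let $K$ be $Q_I$-generic over $V[H_i:i\in I]$, and let $J,J'\subseteq I$ have at most one common element. Then the restrictions $K_J,K_{J'}$ are $Q_J\times Q_{J'}$-generic. Consequently $M_J=V[H_i:i\in J][K_J]$ and $M_{J'}$ are mutually generic over $V[H_i:i\in J\cap J']$.
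\end{lemma}

\begin{proof}
Given $s\in Q_I$, it suffices to find $s^*\le s$ such that any $r\in Q_J$ and $r'\in Q_{J'}$ extending the restrictions of $s^*$ have a common extension with $s^*$. We treat each type separately. If $J\cap J'=\emptyset$, take $s^*=s$ and apply Lemma \ref{rank}(a) twice.

Let $J\cap J'=\{k\}$. The points of a condition that belong to $X_k$ cut the type into gaps. Call a gap \emph{empty} if it contains no element of $X_k$ at all. Extend $s$ to $s^*$ so that every non-empty gap contains at most one point of $s^*$. To do this, add all the elements of $X_k$ in a gap if there are finitely many. If there are infinitely many, add enough of them to separate the points of $s$ in that gap.

Given $r$ and $r'$, extend them so that they have the same points from $X_k$, and work in each gap of $s^*$. In an empty gap, $r$ and $r'$ have no common point, and we argue as in the disjoint case. In a non-empty gap, amalgamate $r$ and $r'$ over their common points. The point of $s^*$ in this gap, if there is one, either is already present or can be placed anywhere.
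\end{proof}

\begin{proof}[Proof of Theorem \ref{ties}(1)]
First take $I=\{0,1\}$. In $M_I$, extend the merge to a ranking $r$ of $\Pw\cap M_I$. The classes $[\dot x^{H_0}]$ and $[\dot x^{H_1}]$ are distinct by (ii), and $r$ decides their order in $\tau$. By symmetry, assume that it puts the first below the second.

The existence of such an $r$ is forced by a condition of $(B\times B)*\dot Q_I$. We may take this condition to consist of $b,b'\in B$, finite sets of names $\Phi,\Phi'$, and a linear order $\sigma$ on their disjoint union. Here $b$ decides the wide types of the names in $\Phi$ and forces their classes to be ordered as in $\sigma$, and $b'$ does the same for $\Phi'$. We may also assume that $\Phi$ and $\Phi'$ involve the same finite set $\Theta$ of types.

Now let $I=\mathbb Z/n$ with $n\ge\max(3,2|\Theta|)$, and take mutually generic $H_i$, $i\in I$. Assign two indices $i(\theta),j(\theta)$ to each $\theta\in\Theta$, with all these indices distinct. For each $i$ choose translates $G_i\ni b$ and $G_i'\ni b'$ of $H_i$. Let $\Phi_i\subseteq X_i$ be the set of classes named by $\Phi$ at $G_i$, and $\Phi_i'\subseteq X_i$ the set named by $\Phi'$ at $G_i'$. We arrange that, within each type $\theta\in\Theta$,
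\begin{equation}\label{apart}
\Phi'_{i(\theta)}\text{ lies below }\Phi_{i(\theta)},\qquad
\Phi_{j(\theta)}\text{ lies below }\Phi'_{j(\theta)}.
\end{equation}
To do so, choose the translate for the lower set first. Then apply Lemma \ref{types} to the least name of type $\theta$ for the upper set.

We claim that some $s\in Q_I$ orders every $\Phi_i\cup\Phi'_{i+1}$ according to $\sigma$. Fix $\theta\in\Theta$, consider only points of this type, and write $i=i(\theta)$, $j=j(\theta)$. In the sequence
\[
\Phi_i,\ \Phi'_{i+1},\ \Phi_{i+1},\ \dots,\ \Phi_{j-1},\ \Phi'_j,
\]
the union of any two consecutive sets is ordered either by $\sigma$ or by some $q_k$. Successive applications of Lemma \ref{rank}(a) give a linear order $L_0$ on the union of the sequence. In the same way we get $L_1$ from $\Phi_j,\Phi'_{j+1},\dots,\Phi'_i$. Their domains are disjoint, and we put $L_1$ below $L_0$. By \eqref{apart}, the result also agrees with $q_i$ and $q_j$. This proves the claim.

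Let $K\ni s$ be $Q_I$-generic. Passing from $(H_i,H_{i+1})$ to $(G_i,G'_{i+1})$ does not change the models, the rankings, the types or the $E_0$-classes of the reals named by $\dot x$. So each $M_{\{i,i+1\}}$ contains a ranking $r_i$ of all its subsets of $\w$ that extends $m_{\{i,i+1\}}$ and forces
\[
[\dot x^{H_i}]<_\tau[\dot x^{H_{i+1}}].
\]

Suppose $i\ne k$, $u\in\dom r_i$, $v\in\dom r_k$ and $u\subseteq^*v$. By Lemmas \ref{indep} and \ref{rank}(c), there is $c$ with $u\subseteq^*c\subseteq^*v$ that lies in $V$ or in $D_l$, where $l$ is common to $\{i,i+1\}$ and $\{k,k+1\}$. In particular, the domains of distinct $r_i$ intersect only inside $\bigcup_lD_l$, and $\dom r_i$ meets this union in $D_i\cup D_{i+1}$.

Starting from $m_I$ and applying Lemma \ref{rank}(a) $n$ times, we therefore get a total preorder extending every $r_i$. The interpolants $c$ show that it is a ranking. It extends $p$ and forces a cycle in $\tau$, a contradiction.
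\end{proof}

\begin{remark}
Replace each digit $d$ of $x$ by the pair $(d,1-d)$. Two sequences are $E_0$-equivalent exactly when their images are finite permutations of each other. So in this model every total anonymous SWR on $2^\w$ is indifferent between some streams that are not finite permutations of each other. Svensson's construction produces no such indifference.
\end{remark}

\subsection{A model for $\SPA=\no$ with an $E_0$-transversal}

\begin{proof}[Proof of Theorem \ref{ties}(2)]
Force over $W$ with countable partial transversals. Let $\bar p\in M$ be a transversal for the reals of a small model $M$. Two extensions of $\bar p$ are compatible whenever they lie in models whose common reals belong to $M$. (This is placidity in the sense of \cite{LZ}.) In particular Lemma \ref{balance} applies.

Suppose that a transversal $\bar p\in V$ for the reals of $V$ forces $\tau$ to be a ranking of $\Pw$. For a Cohen pair $(x,y)$, any transversal $r\supseteq\bar p$ of $V[x,y]$ decides how $\tau$ compares $x$ and $y$. By symmetry, some Cohen condition $(s,t)$ with $|s|=|t|=k$ forces that some such $r$ forces $x\precsim y$.

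Add two pairs $(x_0,y_0)$ and $(x_1,y_1)$ extending $(s,t)$, using finite approximations of equal length subject to
\[
y_0(j)\le x_1(j)\quad\text{and}\quad y_1(j)\le x_0(j)\qquad(j\ge k).
\]
The \emph{neutral} column $(1,0)$ on one side is compatible with every column on the other side. So each pair is Cohen generic. By genericity, $y_0\subsetneq^*x_1$ and $y_1\subsetneq^*x_0$.

The two models $V[x_i,y_i]$ share no new real. Indeed, suppose a condition forces $\dot a_0=\dot a_1$, where $\dot a_i$ is a name on side $i$. Suppose its side $0$ has two extensions of equal length that decide $n\in\dot a_0$ differently. Pad side $1$ with neutral columns to that length, and extend it further to decide $n\in\dot a_1$. Then pad both versions of side $0$. One of the resulting conditions forces $\dot a_0\ne\dot a_1$. So the original condition decides $\dot a_0$ completely.

The two transversals $r$ are therefore compatible. Their union forces $x_0\precsim y_0\prec x_1\precsim y_1\prec x_0$, a contradiction.
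\end{proof}

\section{Concluding remarks}

The Pareto principles of \cite{DL} determine a single fragment of AC, and all implications between two statements of the diagram are now known. The natural complete result would be that each of the ten assignments respecting \eqref{diagram} has a model of ZF+DC. We fall short of it in two ways.

First, we have not realized the two assignments in which only $\NB$, or only $\NL$, is true. Second, our proof of Theorem \ref{main}(1) depends on a failure of countable choice. We do not know whether ZF+DC, together with the measurability and the Baire property of all sets, implies that all sets are Ramsey.

\section*{Appendix: two forcing lemmas}

The first lemma adapts the arguments of Solovay \cite{So} and Truss \cite{Tr} to a ground model without choice.

\begin{lemma}\label{collapse}
Let $M\models\mathrm{ZF}$ and $T\in M$. Put $X_k=V_{\w+k}^M$ and $Q_k=\mathrm{Col}(\w,X_k)$. Let $G$ be generic for the finite support product of the $Q_k$, and put $M_n=M[G\restr n]$ and $R=\bigcup_n(\Pw\cap M_n)$. Then $N=L(T,R)$ has exactly the reals in $R$, and in $N$ every subset of $2^\w$ is measurable and has the Baire property.
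\end{lemma}

\begin{proof}
Every element of $N$ is definable in $N$ from $R$ and parameters in some $M_n$. The tails of the product are weakly homogeneous, by automorphisms that fix the canonical name for $R$. So every real of $N$ lies in $R$.

By induction on $k$, all elements of $V_{\w+k}^{M_n}$ have names in a single $X_m$. Hence every set in $M_n$ of rank below $\w+\w$ is countable in a later $M_m$.

Let $x\in R$. We claim that for all large $k$, the model $M_{k+1}$ is a $Q_k$-generic extension of $M_n[x]$. Once $k\ge n$ and $x\in M_k$, the model $M_k$ is generic over $M_n[x]$ for a quotient forcing $S\subseteq\prod_{n\le j<k}Q_j$; this holds in ZF \cite{Gr}. The set $X_k$ maps onto $S$, so $Q_k$ adds an enumeration of $S$. Let $\mathbb C$ be Cohen forcing. Given the enumeration, $S\times\mathbb C$ is canonically equivalent to $\mathbb C$. Since $Q_k$ is equivalent to $Q_k\times\mathbb C$, it follows that $S\times Q_k$ is equivalent to $Q_k$. This proves the claim.

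Let $A=\{x:N\models\varphi(x)\}$, with parameters in $M_n\cup\{R\}$. By the claim and homogeneity, $x\in A$ iff $M_n[x]$ satisfies: for all large $k$, the product $\prod_{j\ge k}Q_j$ forces $L(T,\dot R)\models\varphi(x)$. So if $x$ is generic over $M_n$ for some forcing, a condition of that forcing decides whether $x\in A$.

The dense subsets of $\mathbb C$ in $M_n$ are countable in $N$. So the Cohen reals over $M_n$ form a comeager set, on which $A$ agrees with an open set.

For measure, use the forcing of closed sets of positive measure coded in $M_n$. Both this poset and its family of dense subsets in $M_n$ have enumerations coded by a real in $R$. It is enough to show that $\bigcup D$ is conull for each dense $D\in M_n$. The generic reals then form a conull Borel set, on which $A$ agrees with a countable union of closed sets.

For $s\in2^{<\w}$, let $\nu(s)$ be the supremum of $\mu(C\cap[s])$ over finite unions $C$ of members of $D$. Then $\nu\in M_n$ and $\nu(s)=\mu([s]\cap\bigcup D)$. By the Lebesgue density theorem, the Borel set
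\[
Z=\{x:\lim_k2^k\nu(x\restr k)=0\}
\]
is the complement of $\bigcup D$ up to a null set. (This can be computed in $L[z]$, for a real $z$ enumerating $D$.) If $Z$ had positive measure, it would contain a closed set of positive measure coded in $L[\nu]\subseteq M_n$. That condition would have no extension in $D$.
\end{proof}

The second lemma uses the standard description of the universal minimal flow as a retract of $\beta\Gamma$; see \cite{HiS} for the semigroup facts.

\begin{lemma}[ZFC]\label{flow}
Let $\Gamma$ be the group of finite subsets of $\w$. There are a complete Boolean algebra $B$ of size at most $2^{\aleph_0}$, an action of $\Gamma$ on $B$, and names $\dot x,\dot U$ satisfying \textup{(i)--(iii)}.
\end{lemma}

\begin{proof}
Let $Z$ be a minimal left ideal of $\beta\Gamma$, that is, a minimal closed invariant subset. Let $e\in Z$ be idempotent. Then $y\mapsto ye$ is a continuous equivariant retraction onto $Z$. Let $B$ be the clopen algebra of $Z$. Dually, there are equivariant homomorphisms $\iota:B\to\mathcal P(\Gamma)$ and $\pi:\mathcal P(\Gamma)\to B$ with $\pi\iota=\mathrm{id}$. In particular $B$ is complete. By minimality, finitely many translates of any $b>0$ cover $Z$, which gives (i).

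Extend the inclusion $\Gamma\to2^\w$ to a continuous equivariant map $\xi$ on $\beta\Gamma$. Let $\{y\in Z:\xi(y)(n)=1\}$ be the Boolean value of $n\in\dot x$. Then $\dot x^{\gamma H}=\dot x^H\triangle\gamma$. If some $b>0$ decided $\dot x$, finitely many translates of $b$ would confine $\dot x^H$ to a fixed finite set, contradicting this identity. So (ii) holds.

Fix a free ultrafilter $U$ on $\w$ and define $h:B^\w\to B$ by
\[
h(\langle b_n\rangle_n)=\pi\big(\{\gamma:\{n:\gamma\in\iota(b_n)\}\in U\}\big).
\]
This is an equivariant Boolean homomorphism. It sends the constant sequence $b$ to $b$, and it sends eventually zero sequences to $0$. Let $h(\langle\|n\in\dot a\|\rangle_n)$ be the Boolean value of $\dot a\in\dot U$. If $b$ forces $\dot a=\dot a'$, then the two sequences agree below $b$, and hence so do their images under $h$. Thus $\dot U$ is well defined and names a free ultrafilter. Equivariance of $h$ gives (iii).
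\end{proof}

\end{document}
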